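\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,hyperref}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\codim}{\operatorname{codim}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newtheorem{theo}{{\sc Theorem}}
\newtheorem{cor}{{\sc Corollary}}[section]
\newtheorem{lem}[cor]{{\sc Lemma}}
\newtheorem{prop}[cor]{{\sc Proposition}}
\newtheorem{defn}[cor]{{\sc Definition}}
\newenvironment{rem}{\medskip\noindent{\it Remark:\/} }{\medskip}
\numberwithin{equation}{section}

\title[Hardy bounds in QCI systems]{Hardy bounds and optimal bounds at typical points for quantum completely integrable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P_1=-h^2\Delta_g+V$ be quantum completely integrable on a closed $n$-manifold. Galkowski and Toth bounded the joint eigenfunctions at points where one integral is a Morse function on the energy sphere. For $n\ge4$ their bound is $h^{(2-n)/2}$. Theorem \ref{t1} extends their result to any number of integrals. It gives the Hardy bound $h^{(1-n)/4}$ in every dimension, without logarithms, under a second order condition on the moment map which for $n=2$ is their Morse condition.

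Theorem \ref{t2} needs no Morse condition. If the singular set of the moment map is not too large, then off a closed null set the joint eigenfunctions are $O(h^{-1/6})$ for $n=2$ and $O(h^{(2-n)/2})$ for $n\ge3$. Theorem \ref{t3} shows that these exponents are optimal. In particular, for $n\ge 4$ the Hardy bound can fail at every point of an open set.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed smooth manifold of dimension $n\ge2$, and let $P_1=-h^2\Delta_g+V$ with $V\in C^\infty(M;\R)$. Suppose that $P_2,\dots,P_n$ are self-adjoint semiclassical pseudodifferential operators, that $P_1,\dots,P_n$ commute, and that their principal symbols form a moment map
\[
\cP=(p_1,\dots,p_n):T^*M\to\R^n
\]
whose differential has rank $n$ on an open dense set. We call $P=(P_1,\dots,P_n)$ a quantum completely integrable (QCI) system, and we call the points where $\rank d\cP=n$ \emph{regular}. Fix $E_1\in\R$ and put
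\[
M_+=\{V<E_1\},\qquad \Sigma_x=\{\xi\in T^*_xM: p_1(x,\xi)=E_1\},\qquad \Sigma=\bigcup_{x\in M_+}\Sigma_x .
\]
The projection $\pi:\Sigma\to M_+$ is proper, and $\partial_\xi p_1\ne0$ on $\Sigma$. Throughout, $u_h$ is a family of joint eigenfunctions with
\[
P_ju_h=E_j(h)u_h,\qquad \|u_h\|_{L^2}=1,\qquad E_1(h)\to E_1 .
\]
No restriction is placed on the other components of $E(h)$.

Let $\Omega\subset M_+$ be compact. Galkowski and Toth \cite[Theorem 1]{GT} proved that if a function $q=f(\cP)$ is Morse on $\Sigma_x$ for $x\in\Omega$, then
\begin{equation}\label{gt}
\|u_h\|_{L^\infty(\Omega)}=
\begin{cases}O(h^{-1/4}),&n=2,\\ O(h^{-1/2}|\log h|^{1/2}),&n=3,\\ O(h^{(2-n)/2}),&n\ge4.\end{cases}
\end{equation}
Their benchmark is the \emph{Hardy bound} $h^{(1-n)/4}$, which \eqref{gt} misses by a power of $h$ when $n\ge4$. We address two questions: (i) which condition of Morse type gives the Hardy bound in all dimensions, and (ii) what is true at a typical point when no such condition is imposed.

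\subsection{Supremum estimates}
By an \emph{$l$-tuple of integrals}, $1\le l\le n$, we mean a map $\cQ=f\circ\cP$ with $f\in C^\infty(\R^n;\R^l)$. At $\rho=(x,\xi)$ set
\begin{equation}\label{KK}
K=\ker\partial_\xi\cQ\subset T_x^*M,\quad K'=\{\nu\in\R^l:\nu\cdot\partial_\xi\cQ=0\},\quad B_\nu=\nu\cdot\partial_\xi^2\cQ\big|_{K\times K}.
\end{equation}

\begin{defn}\label{defect}
A pair of subspaces $T\subset K'$, $Y\subset K$ is \emph{flat} if
\begin{enumerate}
\item[(a)] $B_\nu$ vanishes on $Y\times Y$ for every $\nu\in T$, and
\item[(b)] $Y\subset\ker B_{\nu_0}$ for some $\nu_0\in K'\setminus\{0\}$.
\end{enumerate}
The \emph{defect} $d_\cQ(\rho)$ is the maximum of $\dim T+\dim Y$ over flat pairs, and is $0$ if $K'=0$. The system is \emph{jointly Morse at $x$} if $d_\cP\le n-1$ on $\Sigma_x$.
\end{defn}

Thus $d_\cQ=0$ means that the fibre differentials of the integrals are independent, and $d_\cQ=1$ means that $K'$ is a line on which $B_\nu$ is non-degenerate. In particular, $q|_{\Sigma_x}$ is Morse if and only if $d_{(p_1,q)}\le1$ on $\Sigma_x$. For $n=2$, being jointly Morse is therefore the hypothesis of \eqref{gt}.

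\begin{theo}\label{t1}
Let $\Omega\subset M_+$ be compact, $1\le l\le n$ and $m\ge0$. Suppose that for each $\rho\in\pi^{-1}(\Omega)$ there is an $l$-tuple of integrals with $d_\cQ(\rho)\le m$. Then
\begin{equation}\label{main}
\|u_h\|_{L^\infty(\Omega)}=
\begin{cases}
O(h^{-(n-l)/2}),& m=0\ \text{ or }\ m<n-l,\\
O(h^{-(n-l)/2}|\log h|^{1/2}),& m=n-l>0,\\
O(h^{-(n-l+m)/4}),& m>n-l.
\end{cases}
\end{equation}
In particular, if the system is jointly Morse at each point of $\Omega$, then
\begin{equation}\label{hardy}
\|u_h\|_{L^\infty(\Omega)}=O(h^{(1-n)/4}).
\end{equation}
\end{theo}

\begin{cor}\label{quad}
Suppose that $p_j=q_j(x,\xi)+V_j(x)$, where for each $x\in\Omega$ the $q_j(x,\cdot)$ are quadratic forms with no common zero in $\C^n\setminus\{0\}$. Then \eqref{hardy} holds.
\end{cor}

\begin{rem}
(i) The case $l=2$, $m=1$ of Theorem \ref{t1} is \eqref{gt}.

(ii) For $l=n$ the bound is $O(h^{-m/4})$. It is attained for each $m\le n-1$, so \eqref{hardy} is sharp. On the other hand, a single Morse function cannot give more than $h^{(2-n)/2}$. See Section \ref{s:products} for both facts.

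(iii) Corollary \ref{quad} applies whenever the $q_j$ are linearly independent and simultaneously diagonal. This covers Liouville tori of any dimension, and also ellipsoids and Neumann oscillators of any dimension away from the coordinate hyperplanes. No separation of variables is needed.
\end{rem}

\subsection{Estimates at typical points}
For the second question we need a mild restriction on the singular set of $\cP$.

\begin{defn}\label{tame}
The system is \emph{tame} if, for $1\le j\le n-1$, the set $\{\rho\in\Sigma:\rank d\cP(\rho)=n-j\}$ lies in a countable union of submanifolds of $\Sigma$ of codimension greater than $j$.
\end{defn}

For systems that are non-degenerate in the sense of Eliasson, the usual assumption in this subject (see \cite{TZ}), the codimension is $2j$. Such systems are therefore tame. Tameness is invariant under canonical transformations preserving $\Sigma$, and says nothing about the position of the invariant tori relative to the fibres $T_x^*M$. Put
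\[
\beta_2=\frac16,\qquad \beta_n=\frac{n-2}2\quad(n\ge3).
\]

\begin{theo}\label{t2}
For every tame QCI system there is a relatively closed set $\mathcal N\subset M_+$ of measure zero such that, for every compact $\Omega\subset M_+\setminus\mathcal N$,
\begin{equation}\label{typical}
\|u_h\|_{L^\infty(\Omega)}=O(h^{-\beta_n}).
\end{equation}
Tameness is not needed if $E(h)$ is confined to a compact set of regular values of $\cP$, on which $\mathcal N$ may then depend.
\end{theo}

So at typical points the Morse hypothesis in \eqref{gt} can be dropped, the exponent $1/4$ improves to $1/6$ when $n=2$, and the logarithm disappears when $n=3$. One might hope that the Hardy bound holds at typical points in every dimension. This is false.

\begin{theo}\label{t3}
For each $n\ge2$ there are a tame QCI system on the round sphere $S^n$, with $P_1=-h^2\Delta$ and $E_1=1$, and a non-empty open set $\Omega_0\subset S^n$ with the following property. For every $x\in\Omega_0$ there are $c>0$ and joint eigenfunctions $u_h$, with $E(h)$ converging to a regular value of $\cP$, such that
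\[
|u_h(x)|\ge c\,h^{-\beta_n}\qquad\text{for all small }h.
\]
\end{theo}

\begin{rem}
(i) Theorem \ref{t2} is false for arbitrary QCI systems; see Section \ref{s:wild}.

(ii) Under the hypothesis of \eqref{gt}, the better bound \eqref{typical} holds on all of $\Omega$, unless $\pi^{-1}(\Omega)$ contains a singular point of $\cP$ with $\rank\partial_\xi\cP=1$ (Proposition \ref{goodprop}). We do not decide whether the logarithm in \eqref{gt} is needed at such points.

(iii) For $n\ge3$ the integrals in Theorem \ref{t3} are pseudodifferential, as the setting of \cite{GT} allows. We do not know whether there are such examples with differential operators.
\end{rem}

\subsection{Comparison with previous $L^\infty$ estimates}
Without integrability, the sharp bound is H\"ormander's $h^{(1-n)/2}$ \cite{Ho}. The case $m=0$ of Theorem \ref{t1} is known. It goes back to Sarnak \cite{Sa} for locally symmetric spaces, and is due to Tacy \cite{Ta} in general. Wu and Xiao \cite{WX} recently proved a pointwise, microlocal form of it, together with a little-$o$ improvement of \eqref{gt} under a rank condition on the recurrent directions. These results use only the rank of $\partial_\xi\cP$. At a point where that rank is one, such as the top of a Gaussian beam, the rank alone gives only H\"ormander's bound. Brown and Tacy \cite{BT} treat higher order contact for two operators.

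A Hardy bound under some assumption of Morse type is proposed as future work in \cite[Section 2.1]{GT}. We know of no earlier result of this kind for $n\ge4$, apart from what one-dimensional estimates give when the variables separate. The exponent $1/6$ is that of a fold caustic, and is familiar on convex surfaces of revolution \cite{BDWZ}. What is new in Theorem \ref{t2} is that convexity of $p_1$ in $\xi$ forces the required non-degeneracy over almost every point.

As in \cite{GT,WX}, we reproduce $u_h$ with the short time joint propagator. The new analytic ingredient is Lemma \ref{cubic}, a bound for oscillatory integrals in terms of the $3$-jet of the phase which survives all small perturbations. Its proof is an induction with rescaling, in the tradition of Duistermaat \cite{Du} and Karpushkin \cite{Ka}. The closest statement we know is Gressman's \cite{Gr}, who also decomposes according to the Hessian. His non-degeneracy condition excludes our phases, whose critical points are not isolated. For the standard semiclassical calculus we refer to \cite{Zw}.

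\section{Sup bounds in terms of the defect: proof of Theorem \ref{t1}}

\subsection{Microlocalization}\label{s:loc}
Since $u_h=\chi(P_1)u_h$ for a suitable $\chi\in C_c^\infty(\R)$, the family $u_h$ is compactly microlocalized and $E(h)$ is bounded. If a bound on $\Omega$ fails, it fails along a sequence of points $x_h\in\Omega$, and after passing to a subsequence we may assume
\[
x_h\to x_0\in\Omega,\qquad E(h)\to E^0 .
\]
Then $\operatorname{WF}_h(u_h)\subset\cP^{-1}(E^0)$. By a microlocal partition of unity, it suffices to bound $Au_h(x_h)$ when $A$ is a pseudodifferential operator of order zero, microsupported in as small a neighbourhood as we please of a given point
\[
\rho_0=(x_0,\xi_0)\in\Sigma_{x_0}\cap\cP^{-1}(E^0).
\]

\subsection{Stable phases}
\begin{defn}
A real phase $\phi$, smooth on a neighbourhood $U'$ of $z_0\in\R^N$, is \emph{stable of order $\gamma\ge0$ at $z_0$} if there are a neighbourhood $U\subset U'$ of $z_0$ and constants $L,\delta,C>0$ such that
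\begin{equation}\label{stable}
\Big|\int e^{i\lambda\psi(z)}a(z)\,dz\Big|\le C\lambda^{-\gamma}\|a\|_{C^L}
\end{equation}
for all $\lambda>0$, all $a\in C_c^\infty(U)$, and all real smooth $\psi$ with $\|\psi-\phi\|_{C^L(U')}\le\delta$.
\end{defn}

Multiplying $\psi-\phi$ by a cutoff shows that this does not depend on $U'$. Stability of order $\gamma$ implies stability of each lower order. If $d\phi(z_0)\ne0$, integration by parts gives stability of every order.

Suppose that $d\phi(z_0)=0$. A \emph{null flag} is a pair of subspaces
\[
W_0\subset W\subset\ker\phi''(z_0)\qquad\text{with}\qquad \phi'''(z_0)(W_0,W,W)=0 .
\]
With codimensions taken in $\R^N$, set
\[
\gamma(\phi)=\tfrac14\min\{\codim W_0+\codim W:\ (W_0,W)\text{ a null flag}\}.
\]

\begin{lem}\label{cubic}
If $d\phi(z_0)=0$, then $\phi$ is stable of order $\gamma(\phi)$ at $z_0$.
\end{lem}

The proof is in the Appendix. The defect enters through the following computation. We may assume $m\le n+l$, since the defect never exceeds this number.

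\begin{lem}\label{flag}
Suppose $d_\cQ(\rho_0)\le m$, and let $F(v)=\cQ(x_0,\xi_0+v)-\cQ(\rho_0)$. For every $\nu_0\in\R^l\setminus\{0\}$, the phase $\phi(\nu,v)=\nu\cdot F(v)$ is stable of order $(n+l-m)/2$ at $(\nu_0,0)$. If $m=0$, it is stable of every order.
\end{lem}

\begin{proof}
The point $(\nu_0,0)$ is critical only if $\nu_0\in K'$, which we now assume. This cannot happen if $m=0$. With derivatives of $F$ evaluated at $0$,
\begin{multline*}
\phi(\nu_0+\nu,v)=\nu\cdot F'v+\tfrac12\nu_0\cdot F''(v,v)\\
+\tfrac12\nu\cdot F''(v,v)+\tfrac16\nu_0\cdot F'''(v,v,v)+O(|(\nu,v)|^4).
\end{multline*}
So $(\nu,v)\in\ker\phi''$ if and only if $F'v=0$ and $\nu\cdot F'+\nu_0\cdot F''(v,\cdot)=0$. For such a vector $v\in\ker B_{\nu_0}$, and if $v=0$ then $\nu\in K'$. Moreover,
\begin{equation}\label{tri}
\phi'''\big((\nu,0),(\nu',v'),(\nu'',v'')\big)=\nu\cdot F''(v',v'').
\end{equation}

Given a null flag $(W_0,W)$, let $T=\{\nu:(\nu,0)\in W\}$, and let $Y$ be the projection of $W$ to the $v$ variables. Define $T_0$ and $Y_0$ from $W_0$ in the same way. By \eqref{tri} and the symmetry of $\phi'''$, both $(T_0,Y)$ and $(T,Y_0)$ are flat. Hence
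\[
\dim W_0+\dim W=(\dim T_0+\dim Y)+(\dim T+\dim Y_0)\le2m .
\]
Thus $\gamma(\phi)\ge\frac14\big(2(n+l)-2m\big)$, and Lemma \ref{cubic} applies.
\end{proof}

\subsection{The joint propagator}
By Section \ref{s:loc}, Theorem \ref{t1} follows from the next statement. The bound \eqref{hardy} is the case $l=n$, $m=n-1$.

\begin{prop}\label{local}
If $d_\cQ(\rho_0)\le m$ and $A$ is microsupported close enough to $\rho_0$, then $|Au_h(x_h)|$ is bounded by the right side of \eqref{main}.
\end{prop}

\begin{proof}
Replacing $f$ by its second Taylor polynomial at $E^0$ does not change $d_\cQ(\rho_0)$. The operators $Q_j=\chi(P_1)f_j(P)$ are then commuting, self-adjoint, compactly microlocalized pseudodifferential operators, with principal symbols $\cQ$ near $\rho_0$. We have $Q_ju_h=\mu_j(h)u_h$ with $\mu(h)\to\cQ(\rho_0)$.

Take $\theta\in C_c^\infty(\R^l)$, supported near $0$, with $\int\theta=1$, and put
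\[
R=\int\theta(t)\,e^{it\cdot(Q-\mu)/h}\,dt .
\]
Then $Ru_h=u_h$, so by Cauchy--Schwarz $|Au_h(x)|^2\le(ARR^*A^*)(x,x)$. Since the $Q_j$ commute, $RR^*$ has the same form as $R$, with $\theta$ replaced by its convolution with $\overline{\theta(-\,\cdot)}$. We insert the short time parametrix \cite[Chapter 10]{Zw} for the operator $t\cdot Q$, with $t$ as a parameter. This gives
\begin{equation}\label{kernel}
|Au_h(x_h)|^2\le(2\pi h)^{-n}\Big|\iint e^{i\Phi(t,\xi)/h}a(t,\xi;h)\,dt\,d\xi\Big|+O(h^\infty).
\end{equation}
Here $a$ is bounded in $C^\infty$, and its support is as close to $(0,\xi_0)$ as we wish if $\operatorname{supp}\theta$ and the microsupport of $A$ are small. By the eikonal equation,
\[
\Phi(t,\xi)=t\cdot\big(\cQ(x_h,\xi)-\mu(h)\big)+\sum_{i,j}t_it_j\,e_{ij}(t,x_h,\xi),
\]
with $e_{ij}$ smooth.

Decompose the integral smoothly into the region $|t|\lesssim h$, which contributes $O(h^l)$, and dyadic regions $|t|\sim r\ge h$. In the latter, put $t=r\nu$ with $\frac12\le|\nu|\le2$. For every $L$,
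\[
r^{-1}\Phi(r\nu,\xi_0+v)=\nu\cdot F(v)+O_{C^L}\big(r+|x_h-x_0|+|\mu(h)-\cQ(\rho_0)|\big).
\]
Cover the compact set $\{\frac12\le|\nu|\le2\}\times\{0\}$ by finitely many of the neighbourhoods supplied by Lemma \ref{flag}. If $h$, $\operatorname{supp}\theta$ and the microsupport of $A$ are small enough, then \eqref{stable} applies on each of them, with $\lambda=r/h$ and $\gamma=(n+l-m)/2$. When $m=0$ we take $\gamma=l+1$ instead. Hence the integral in \eqref{kernel} is at most a constant times
\[
h^l+\sum_{\substack{h\le r\le1\\ r\ \mathrm{dyadic}}}r^l\Big(\frac hr\Big)^{\gamma}\ \lesssim\
\begin{cases}h^l,&\gamma>l,\\ h^l|\log h|,&\gamma=l,\\ h^\gamma,&\gamma<l.\end{cases}
\]
These are the three cases of \eqref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{quad}]
Let $(T,Y)$ be flat for $\cQ=\cP$ at $(x,\xi)\in\Sigma$. Since $\partial_\xi p_1\cdot\xi>0$, we have $\xi\notin K$. For $\nu\in T$, the quadratic form $\sum\nu_jq_j$ has $\xi$ in its kernel and vanishes on $Y$. It therefore vanishes on $Y'=Y\oplus\R\xi$. So the restrictions of the $q_j$ to $Y'\otimes\C$ span a space of dimension at most $n-\dim T$, and they have no non-trivial common zero. This forces $\dim Y+1\le n-\dim T$, that is, $d_\cP\le n-1$.
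\end{proof}

\section{Sup bounds at typical points: proof of Theorem \ref{t2}}

From now on $K$, $K'$ and $B_\nu$ refer to $\cQ=\cP$. The points that need attention form the closed set
\[
Z=\{\rho\in\Sigma:\rank\partial_\xi\cP(\rho)=1\}.
\]
On $Z$ we have $K=\ker\partial_\xi p_1=T_\xi\Sigma_x$. Call $\rho\in Z$ \emph{good} if it is regular and $B_\nu$ is non-degenerate for some $\nu\in K'$, and \emph{bad} otherwise. Since $K$ and $K'$ vary continuously on $Z$, the bad points form a closed subset of $\Sigma$.

\subsection{Regular points}
Let $\rho_0\in\Sigma$ be regular. We can choose coordinates on $M$ in which $\partial_x\cP(\rho_0)$ is invertible. Indeed, since $\xi_0\ne0$, a quadratic change of coordinates replaces $\partial_x\cP(\rho_0)$ by $(\partial_x\cP+s\,\partial_\xi\cP)(\rho_0)$ for any given $s\in\R$. The determinant of this matrix is a non-zero polynomial in $s$. To see this, note that at $s=i$ the relations $\{p_j,p_k\}=0$ show that its product with its adjoint is $d\cP\,d\cP^{T}>0$.

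The level sets of $\cP$ are Lagrangian, so near $\rho_0$ they have the form
\[
\cP^{-1}(E)=\{x=\partial_\xi G(\xi,E)\}
\]
with $G$ smooth. Primes on $G$ denote $\xi$-derivatives. Differentiating the identity $\cP(G',\xi)=E$ once gives $\partial_x\cP\,G''=-\partial_\xi\cP$. Hence $K=\ker G''$, and $\nu\mapsto(\partial_x\cP)^T\nu$ maps $K'$ isomorphically onto $K$. Differentiating twice along $K$ gives
\begin{equation}\label{third}
G'''(\partial_xp_j,e,e')=-\partial_\xi^2p_j(e,e'),\qquad e,e'\in K .
\end{equation}
Consequently, a regular point of $Z$ is good if and only if
\begin{equation}\label{goodG}
G'''(w,\cdot,\cdot)|_{K\times K}\ \text{ is non-degenerate for some }w\in K .
\end{equation}

We call $v=v_h$ a \emph{joint quasimode} with energy $E=E(h)$ if $\|(P-E)^\alpha v\|_{L^2}=O(h^{|\alpha|})$ for every multi-index $\alpha$. Put
\[
I_h(b)(x)=(2\pi h)^{-n/2}\int e^{i(x\cdot\xi-G(\xi,E))/h}\,b(\xi)\,d\xi .
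\]
The next lemma is the usual characterization of Lagrangian states. We include the proof because we need it uniformly in $E$.

\begin{lem}\label{lag}
Let $A$ be microsupported close enough to the regular point $\rho_0$, and let $E$ be close to $\cP(\rho_0)$. For smooth $v$ we have $Av=I_h(b)+O(h^\infty)\|v\|_{L^2}$ near $x_0$. Here $b$ depends linearly on $v$, is supported in a small ball about $\xi_0$, and satisfies $\|b\|_{L^2}\asymp\|Av\|_{L^2}$ up to $O(h^\infty)\|v\|_{L^2}$ and
\begin{equation}\label{amp}
\|b\|_{H^k}\le C_k\sum_{|\alpha|\le k}h^{-|\alpha|}\|(P-E)^\alpha v\|_{L^2}.
\end{equation}
Conversely, if $b$ is smooth and supported close to $\xi_0$, then $I_h(b)$, cut off to a neighbourhood of $x_0$, is a joint quasimode.
\end{lem}

\begin{proof}
Extend $G$ to a compactly supported function of $\xi$, and let $L_i=x_i-(\partial_{\xi_i}G)(hD,E)$. Near $\rho_0$ we have $x=G'(\xi,\cP(x,\xi))$. By Taylor's formula, the symbol of $L_i$ is therefore a combination of the $p_j-E_j$, with coefficients smooth in $(x,\xi,E)$. Hence
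\[
L_iA=\sum_jA_j(P_j-E_j)+hA_0+O(h^\infty),
\]
where the $A_j$ are operators of the same kind as $A$. Iterating,
\[
\|L^\alpha Av\|\le C\sum_{|\beta|\le|\alpha|}h^{|\alpha|-|\beta|}\|(P-E)^\beta v\|.
\]
Let $\mathcal F_h$ be the unitary semiclassical Fourier transform. The operator $e^{iG/h}\mathcal F_h$ conjugates $L_i$ to $ih\partial_{\xi_i}$. Thus $e^{iG/h}\mathcal F_hAv$ satisfies \eqref{amp}. It is negligible away from $\xi_0$, and we obtain $b$ by cutting it off.

For the converse, $p_j-E_j$ vanishes on the Lagrangian. So $P_j-E_j$ maps a state of this form to $h$ times another one, up to $O(h^\infty)$.
\end{proof}

\subsection{The estimate in the absence of bad points}
\begin{prop}\label{goodprop}
If $\Omega\subset M_+$ is compact and $\pi^{-1}(\Omega)$ contains no bad point, then \eqref{typical} holds. It is enough to exclude the bad points at which $\cP$ is a limit point of $E(h)$.
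\end{prop}

\begin{proof}
Localize at $\rho_0$ as in Section \ref{s:loc}. If $\rho_0\notin Z$, two of the $p_j$ have independent fibre differentials. Proposition \ref{local} with $l=2$ and $m=0$ then gives $O(h^{(2-n)/2})$.

Suppose that $\rho_0$ is good. By Lemma \ref{lag}, $Au_h(x_h)=I_h(b)(x_h)+O(h^\infty)$ with $b$ bounded in $C^\infty$. The phase converges in $C^\infty$ to
\[
\phi(\xi)=x_0\cdot\xi-G(\xi,E^0).
\]
This is critical at $\xi_0$, and $\ker\phi''(\xi_0)=K$ has codimension one.

Let $n\ge3$, and let $(W_0,W)$ be a null flag. If $W\ne K$, both spaces have codimension at least two. If $W=K$, then $W_0=0$ by \eqref{goodG}, and the codimensions add up to $n+1\ge4$. So $\gamma(\phi)\ge1$, and Lemma \ref{cubic} gives $O(h^{-n/2+1})$.

Let $n=2$. Stationary phase in the direction transverse to $K$ gains $h^{1/2}$. By \eqref{goodG} it leaves a phase in one variable whose third derivative is bounded away from zero (see Step 1 of the Appendix). Van der Corput's lemma gains a further $h^{1/3}$, for a total of $h^{-1+1/2+1/3}=h^{-1/6}$.
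\end{proof}

If $q=f(\cP)$ is Morse on $\Sigma_x$, then each point of $Z\cap\Sigma_x$ is a critical point of $q|_{\Sigma_x}$, and the Hessian there is one of the $B_\nu$. So every regular point of $Z\cap\Sigma_x$ is good. This justifies Remark (ii) after Theorem \ref{t3}.

\subsection{The exceptional set}
Let $\mathcal N$ be the projection of the set of bad points. For the last assertion of Theorem \ref{t2}, use only the bad points lying over the given compact set of regular values. In both cases $\mathcal N$ is closed in $M_+$, because $\pi$ is proper. By Proposition \ref{goodprop}, Theorem \ref{t2} follows from the next two lemmas. Both are local on $\Sigma$.

\begin{lem}
For any QCI system, the regular bad points project to a set of measure zero.
\end{lem}

\begin{proof}
Work near a regular point of $Z$. Choose a smooth frame $e_1(\rho),\dots,e_{n-1}(\rho)$ of $\ker\partial_\xi p_1$, and define functions on $\Sigma$ by
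\[
c_{ab}(\rho)=G''(\xi,\cP(\rho))(e_a,e_b).
\]
On $Z$ we have $G''e_a=0$. Hence $c=(c_{ab})$ vanishes on $Z$. For the same reason, if $\rho\in Z$ and $X\in T_\rho\Sigma$ satisfies $d\cP(X)=0$, then
\begin{equation}\label{dc}
dc_{ab}(X)=G'''(d\xi(X),e_a,e_b).
\end{equation}

For each set $J$ of index pairs, let $N_J\subset\Sigma$ be the submanifold on which the $c_{ab}$, $(a,b)\in J$, vanish and have independent differentials. By Sard's theorem, almost every $x$ is a regular value of all the maps $\pi|_{N_J}$. Fix such an $x$, and let $\rho\in Z$ lie above it. We show that $\rho$ is good.

Choose $J$ maximal with $\rho\in N_J$. Then $T_\rho N_J=\ker dc(\rho)$, so $d\pi$ maps $\ker dc(\rho)$ onto $T_xM$. Pick $X\in\ker dc(\rho)$ with $d\pi X=d\pi H_{p_1}$. The vector $w=X-H_{p_1}$ is vertical and tangent to $\Sigma$, so $w\in K$. Therefore $d\cP(X)=0$ and $d\xi(X)=w-\partial_xp_1$. By \eqref{dc} and \eqref{third},
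\[
G'''(w,e_a,e_b)=G'''(\partial_xp_1,e_a,e_b)=-\partial_\xi^2p_1(e_a,e_b).
\]
The right side is negative definite, so \eqref{goodG} holds.
\end{proof}

\begin{lem}
For a tame system, the singular points in $Z$ project to a set of measure zero.
\end{lem}

\begin{proof}
Let $S_r\subset\Sigma$ be the set where $\rank d\cP=r$, with $1\le r<n$. Near a point of $S_r$, choose $r$ of the $p_j$, including $p_1$, with independent differentials. Their Hamilton fields are independent, commute, and are tangent to $\Sigma$. So there are coordinates $(y,t)\in D_1\times D_2$ on $\Sigma$, with $D_2$ a ball in $\R^r$, in which these fields are $\partial_{t_1},\dots,\partial_{t_r}$. Their flows preserve $\cP$, so locally $S_r=S'\times D_2$.

By tameness, $S_r$ is covered by countably many submanifolds $N_i$ of dimension at most $(2n-1)-(n-r+1)=n+r-2$. Slice them at a common regular value of the maps $t|_{N_i}$. This shows that $S'$ is covered by submanifolds $N_i'\subset D_1$ of dimension at most $n-2$.

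At a point of $Z$, the vectors $d\pi(\partial_{t_k})$ are among the $\partial_\xi p_j$, so they span a line. At such a point the restriction of $\pi$ to $N_i'\times D_2$ has rank at most $n-1$. Sard's theorem completes the proof.
\end{proof}

\section{Examples}

\subsection{Sharpness of Theorem \ref{t1}}\label{s:products}
Let $1\le m\le n-1$ and $E_1=1$. On the flat torus $(\R/2\pi\mathbb Z)^n$ take $V=\sum_{j\le m}(1-\cos x_j)$, with the integrals
\[
Q_j=h^2D_j^2+1-\cos x_j\quad(j\le m),\qquad Q_j=hD_j\quad(j>m).
\]
At each point, $K$ and $K'$ are the coordinate subspaces indexed by $J=\{j\le m:\xi_j=0\}$. The forms $v_j^2$, $j\in J$, have no non-trivial common complex zero on $K$. As in the proof of Corollary \ref{quad}, this gives $d_\cQ\le|J|\le m$. The product of the ground states of $Q_1,\dots,Q_m$ with a plane wave of energy $1+o(1)$ has size $h^{-m/4}$ at $x=0$.

Next, on $S^{n-1}\times S^1$ take $-h^2\Delta$, the operator $hD_\theta$ on the circle, and the Casimir operators of $SO(2)\subset\dots\subset SO(n-1)$. The function $\xi_\theta$ is Morse on every $\Sigma_x$. The zonal harmonics of $S^{n-1}$ are joint eigenfunctions of size $h^{(2-n)/2}$. So for $n\ge4$ the hypothesis of \eqref{gt} does not imply the Hardy bound.

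\subsection{From quasimodes to eigenfunctions}
In the rest of this section $M=S^n$, $V=0$ and $E_1=1$.

\begin{lem}\label{modes}
Let $E^0$ be a regular value of $\cP$ with $E^0_1=1$, and let $v$ be a joint quasimode with energy $E^0$. For each $x$ there are normalized joint eigenfunctions $u_h$ with $|E(h)-E^0|\le h^{1/2}$ and $|v(x)|\le C|u_h(x)|+O(h^\infty)$.
\end{lem}

\begin{proof}
We first count eigenvalues. Suppose $|E-E^0|\le2h^{1/2}$, and let $\mathcal H$ be spanned by the joint eigenfunctions with eigenvalue within $h$ of $E$. Choose finitely many operators $A_i$, as in Lemma \ref{lag}, whose sum is microlocally the identity near $\cP^{-1}(E^0)$. By ellipticity, $\|u\|\le2\sum\|A_iu\|$ for $u\in\mathcal H$ and small $h$. So the map sending $u$ to the amplitudes $b_i$ of the $A_iu$ is bounded below into $L^2$. By \eqref{amp} it is bounded into $H^1$ of fixed balls. Both bounds are uniform, so Rellich's theorem gives $\dim\mathcal H=O(1)$.

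Now expand $v=\sum c_iu_i$ in an orthonormal basis of joint eigenfunctions with eigenvalues $E^i$. For every $N$,
\[
\sum_i|c_i|^2\big(1+|E^i-E^0|/h\big)^{2N}=O(1).
\]
The terms with $|E^i-E^0|>h^{1/2}$ add up to a function which is $O(h^\infty)$ in every Sobolev norm. For the other terms, Cauchy--Schwarz and the count above give $\sum|c_i|=O(1)$. Let $u_h$ be the one among these $u_i$ that is largest at $x$.
\end{proof}

\subsection{A tame system on the sphere}
We use the classical system associated with sphero-conal coordinates; see \cite{KKM} for the formulas quoted here. Let $w_0,\dots,w_n$ be the Euclidean coordinates on $S^n$, and fix $a_0<\dots<a_n$. The operators
\[
\mathsf K_i=\sum_{j\ne i}\frac{h^2(w_iD_j-w_jD_i)^2}{a_i-a_j}
\]
commute, and satisfy $\sum\mathsf K_i=0$ and $\sum a_i\mathsf K_i=-h^2\Delta$. Take $P_1=-h^2\Delta$ and $P_j=\mathsf K_j$ for $2\le j\le n$.

Let $k_i$ be the symbol of $\mathsf K_i$, and put
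\[
\Pi(z)=\prod_i(z-a_i),\qquad R(z)=\Pi(z)\sum_i\frac{k_i}{z-a_i}.
\]
Then $R$ is a polynomial of degree at most $n-1$, whose coefficients are an invertible linear function of $\cP$. Where no $w_i$ vanishes, the roots $x_l\in(a_{l-1},a_l)$ of $\sum w_i^2/(z-a_i)$ are local coordinates on $S^n$, and
\begin{equation}\label{sep}
R(x_l)=-4\Pi(x_l)\,\xi_l^2,\qquad l=1,\dots,n .
\end{equation}

\begin{lem}
This system is tame.
\end{lem}

\begin{proof}
Differentiating \eqref{sep} gives
\[
(dR)(x_l)=-\big(R'(x_l)+4\Pi'(x_l)\xi_l^2\big)\,dx_l-8\Pi(x_l)\xi_l\,d\xi_l .
\]
So in these coordinates the corank of $d\cP$ is $|J|$, where $J=\{l:\xi_l=0,\ R'(x_l)=0\}$. Suppose $l_0\in J$. The equations $\xi_l=0$, $l\in J$, define a submanifold of $\Sigma$ of codimension $|J|$. On it, Lagrange interpolation in \eqref{sep} expresses $R'(x_{l_0})$ as a non-degenerate diagonal quadratic form in the remaining $\xi_l$. Its vanishing adds one to the codimension.

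The corank is invariant under the geodesic flow. Using countably many translates by this flow, we have thus dealt with all great circles that lie in no coordinate hyperplane.

For any other great circle, let $S^{n'}$, $1\le n'<n$, be the smallest coordinate subsphere containing it. Each $k_i$ is invariant under the coordinate reflections, so its derivatives normal to $T^*S^{n'}$ vanish there. The $k_i$ restrict either to zero or to the integrals of the analogous system on $S^{n'}$. Hence the corank is $j=j'+n-n'$, where $j'$ is the corank of the smaller system. By the first part, applied to $S^{n'}$, these points lie in countably many submanifolds of codimension at least $j'+2(n-n')>j$.
\end{proof}

\subsection{Proof of Theorem \ref{t3}}
For $n=2$, take the standard spherical harmonics, with $P_2=hD_\theta$. The singular set in $\Sigma$ consists of the two oriented equators, so the system is tame. Let $x$ have colatitude $r\in(0,\pi/2)$. The covector $\xi_r=0$, $\xi_\theta=\sin r$ at $x$ lies on a regular level and is a good point of $Z$. If $b\ge0$ is a bump function centred at this covector, then $I_h(b)(x)$ reduces to an Airy integral at its turning point, as in the proof of Proposition \ref{goodprop}. Thus $|I_h(b)(x)|\asymp h^{-1/6}$. Lemmas \ref{lag} and \ref{modes} finish this case.

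Now let $n\ge3$. We conjugate the sphero-conal system so that, for every $x$ in an open set, some invariant torus meets $\Sigma_x$ in a hypersurface of $\Sigma_x$.

\smallskip
\emph{Step 1: a local Lagrangian foliation.} Let $\mathcal O$ be the symplectic manifold of oriented great circles, that is, the quotient of $\Sigma$ by the geodesic flow. Take normal coordinates $x$ at a point of $S^n$, and let $\rho_0=(0,e_1)$. Near $\rho_0$, the functions $(x,\xi_2,\dots,\xi_n)$ are coordinates on $\Sigma$, and $H_{p_1}(\rho_0)=2\partial_{x_1}$. Hence
\[
\mathcal S=\{(x,\xi)\in\Sigma:\ \xi_n=x_1\}
\]
is transverse to the flow near $\rho_0$, and is identified symplectically with an open subset of $\mathcal O$. It has coordinates $(x,\xi_2,\dots,\xi_{n-1})$ and symplectic form
\[
\sum_{j<n}d\xi_j\wedge dx_j+dx_1\wedge dx_n .
\]
The level sets of $(x_1,\dots,x_{n-1})$ therefore form a Lagrangian foliation $\mathcal L$ of $\mathcal S$. For each $x$ near $0$, the $(n-2)$-dimensional manifold $\Gamma_x=\mathcal S\cap\Sigma_x$ lies in a single leaf.

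\smallskip
\emph{Step 2: a global QCI system.} The sphero-conal moment map descends to $\mathcal O$. By Sard's theorem it has a non-empty regular level, near which its fibres form a Lagrangian foliation. By the Darboux--Carath\'eodory theorem, there is a germ of a symplectomorphism taking $\rho_0$ to a point of this level and $\mathcal L$ to this foliation.

This germ extends to a Hamiltonian diffeomorphism of $\mathcal O$. Indeed, Hamiltonian diffeomorphisms act transitively, so we may assume that the germ has a fixed point. In Darboux coordinates, dilation joins it to its linear part, and the linear symplectic group is connected. It remains to cut off the Hamiltonian of the resulting local isotopy.

Let $f_s\in C^\infty(\mathcal O)$, $0\le s\le1$, generate this diffeomorphism. Lift $f_s$ to a function on $T^*S^n\setminus0$ homogeneous of degree zero, and multiply by a cutoff in $|\xi|$ that equals $1$ near $|\xi|=1$. The resulting function $\tilde f_s\in C_c^\infty(T^*S^n)$ Poisson commutes with $p_1$. Its time one flow $\kappa$ preserves $p_1$, and on $\Sigma$ it covers the diffeomorphism of $\mathcal O$.

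To quantize $\kappa$ we use Weinstein's averaging method \cite{We}. The operator $\Lambda=(-\Delta+(n-1)^2/4)^{1/2}$ has spectrum in $\frac{n-1}2+\mathbb Z$. Starting from a self-adjoint quantization of $\tilde f_s$, put
\[
F_s=\frac1{2\pi}\int_0^{2\pi}e^{it\Lambda}\operatorname{Op}_h(\tilde f_s)e^{-it\Lambda}\,dt .
\]
This operator commutes exactly with $\Delta$. By Egorov's theorem it is pseudodifferential, with principal symbol $\tilde f_s$. Let $U_s$ solve $hD_sU_s+F_sU_s=0$ with $U_0=I$. Then $U_1$ is unitary and commutes with $\Delta$. By Egorov's theorem again, the operators $\tilde P_j=U_1^*P_jU_1$ form a QCI system with $\tilde P_1=-h^2\Delta$ and moment map $\tilde\cP=\cP\circ\kappa$. This system is tame, because $\kappa$ is a diffeomorphism preserving $\Sigma$.

\smallskip
\emph{Step 3: large eigenfunctions.} Near $\rho_0$, the level sets of $\tilde\cP$ in $\Sigma$ are the flow-outs of the leaves of $\mathcal L$. Hence, for $x$ near $0$, the map $\tilde\cP$ is constant on $\Gamma_x$, and its value $E^x$ there is a regular value.

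The tangent space at $\rho_0$ to the level set is spanned by $\partial_{x_1}$, $\partial_{x_n}$ and $\partial_{\xi_2},\dots,\partial_{\xi_{n-1}}$. So $\partial_\xi\tilde\cP$ has rank two at $\rho_0$, and rank at least two nearby. As $\Gamma_x$ has codimension two in $T_x^*M$, it follows that, near $\rho_0$,
\[
\{\xi:\tilde\cP(x,\xi)=E^x\}=\Gamma_x,\qquad \ker\partial_\xi\tilde\cP=T\Gamma_x\ \text{ along }\Gamma_x .
\]

Fix such an $x$ and a point of $\Gamma_x$ near $\rho_0$. Let $G$ be the generating function of $\tilde\cP$ at that point. The phase $x\cdot\xi-G(\xi,E^x)$ has critical set $\Gamma_x$, and its Hessian is non-degenerate in the two normal directions. For a bump function $b\ge0$ centred at the chosen point, stationary phase in those directions gives
\[
|I_h(b)(x)|\asymp h^{-n/2+1}.
\]
By Lemma \ref{lag}, $I_h(b)$ is, after a cutoff, a joint quasimode with energy $E^x$. Lemma \ref{modes} now provides the required eigenfunctions. \qed

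\subsection{A system that is not tame}\label{s:wild}
On $S^2$, let
\[
P_2=F_h\big(hD_\theta(1+P_1)^{-1/2}\big),\qquad F_h(t)=e^{-1/t^2}\big(1-\chi(t|\log h|)\big),
\]
where $\chi\in C_c^\infty(\R)$ equals $1$ near $0$. Since $F_h=e^{-1/t^2}+O_{C^\infty}(h^\infty)$, this is a QCI system. Its moment map is singular on the hypersurface $\xi_\theta=0$.

Let $\ell\sim h^{-1}$. Every combination of the spherical harmonics $Y_\ell^k$ with $|k|\le c\ell/\log\ell$ is a joint eigenfunction. By the classical asymptotics of Legendre functions, the sum of $|Y_\ell^k(x)|^2$ over this range is at least $c_x\ell/\log\ell$. So at every $x$ some normalized joint eigenfunction has size at least $c_x'h^{-1/2}|\log h|^{-1/2}$. Thus the condition ``greater than $j$'' in Definition \ref{tame} cannot be weakened to ``at least $j$''.

\appendix
\section{Uniformity of the oscillatory integral estimate}

We prove Lemma \ref{cubic}, taking $z_0=0$. We may assume $\lambda\ge1$.

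We first note that if $d\phi(0)=0$ and $\phi$ is stable, then after shrinking $U$ and $\delta$, the bound \eqref{stable} remains valid when an \emph{arbitrary} affine function $\ell$ is added to $\psi$. Constants are irrelevant. If $|\nabla\ell|\le\delta_1$ with $\delta_1$ small, then $\ell$ is an admissible perturbation. If $|\nabla\ell|>\delta_1$, we arrange that $|\nabla\psi|\le\delta_1/2$ on $U$ and integrate by parts.

We argue by induction on $N$, the case $N=0$ being trivial. Write $\gamma=\gamma(\phi)$ and $\mathsf C=\phi'''(0)$.

\smallskip
\emph{Step 1: $\phi''(0)$ has rank $r>0$.} Choose linear coordinates $(y,w)$ with $\ker\phi''(0)=\{y=0\}$. For $\psi$ close to $\phi$, the function $\psi(\cdot,w)$ has a unique critical point $y_\psi(w)$ near $0$, and it is non-degenerate. Stationary phase with parameters gives
\[
\int e^{i\lambda\psi(y,w)}a(y,w)\,dy=\lambda^{-r/2}e^{i\lambda\tilde\psi(w)}\tilde a(w;\lambda),\qquad\tilde\psi(w)=\psi(y_\psi(w),w).
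\]
For any $L$ there is an $L'$ such that $\|\tilde a\|_{C^L}\le C\|a\|_{C^{L'}}$, and $\tilde\psi$ is $C^L$-close to $\tilde\phi$, whenever $\psi$ is $C^{L'}$-close to $\phi$.

Since $y_\phi(w)=O(|w|^2)$, we have $\tilde\phi(w)=\phi(0,w)+O(|w|^4)$. So $\tilde\phi$ and $\phi$ have the same null flags, and $\gamma(\tilde\phi)=\gamma-r/2$. The induction hypothesis finishes this case.

\smallskip
\emph{Step 2: $\phi''(0)=0$ and $\mathcal R=\{w:\mathsf C(w,\cdot,\cdot)=0\}\ne0$.} Let $X$ be a complement of $\mathcal R$. A null flag $(W_0,W)$ of $\phi|_X$ gives a null flag $(W_0+\mathcal R,W+\mathcal R)$ of $\phi$ with the same codimensions. Hence $\gamma(\phi|_X)\ge\gamma$. Apply the induction hypothesis to the integral over $X$, treating the $\mathcal R$ variables as small parameters.

\smallskip
\emph{Step 3: $\phi''(0)=0$ and $\mathcal R=0$.} The null flag $(0,\R^N)$ shows that $\gamma\le N/4$, so
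\begin{equation}\label{room}
3\gamma<N .
\end{equation}
For symmetric matrices $H$ with Euclidean norm $|H|=1$, put
\[
\phi_H(w)=\tfrac12H(w,w)+\tfrac16\mathsf C(w,w,w).
\]
Every null flag of $\phi_H$ is a null flag of $\phi$. So by Step 1, $\phi_H$ is stable of order $\gamma$. The set of such $H$ is compact. Hence there are $r_0,L_0,\delta_0>0$ such that \eqref{stable} holds, with a uniform constant, for amplitudes supported in $B(0,r_0)$ and for all phases of the form
\begin{equation}\label{family}
\ell+\phi_H+e,\qquad \ell\text{ affine},\quad |H|=1,\quad\|e\|_{C^{L_0}(B(0,1))}\le\delta_0 .
\end{equation}

Let $U=B(0,\epsilon)$ and $\|\psi-\phi\|_{C^{L_0+4}(U')}\le\epsilon$, with $\epsilon$ small. On $U$ we have $\psi'''=\mathsf C+O(\epsilon)$, and $\sigma(z):=|\psi''(z)|=O(\epsilon)$. Since $\mathcal R=0$,
\[
|\psi''(z)-\psi''(z')|\ge c|z-z'|,\qquad z,z'\in U .
\]
Therefore, for every $s>0$, the set $\{z\in U:\sigma(z)\le s\}$ has diameter $O(s)$.

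Decompose $a$ by a smooth dyadic partition of unity in $\sigma$. The region $\sigma\lesssim\lambda^{-1/3}$ contributes $O(\lambda^{-N/3})\|a\|_{L^\infty}$, which is acceptable by \eqref{room}. The other regions are $\sigma\sim s$, with $s$ dyadic and $\lambda^{-1/3}\le s\lesssim\epsilon$. The cutoff to such a region has derivatives of order $k$ bounded by $C_ks^{-k}$. By the diameter bound, it splits into $O(1)$ cutoffs with the same derivative bounds, each supported in a ball $B(z_*,r_0s_*)$ with $z_*\in U$ and $s_*=\sigma(z_*)\sim s$.

On such a ball put $z=z_*+s_*w$. By Taylor's formula,
\[
s_*^{-3}\psi(z_*+s_*w)=\ell(w)+\phi_H(w)+O_{C^{L_0}(B(0,1))}(\epsilon),\qquad H=\psi''(z_*)/s_*,
\]
with $\ell$ affine. For small $\epsilon$ this has the form \eqref{family}. The rescaled amplitude has $C^{L_0}$ norm $O(\|a\|_{C^{L_0}})$. So the piece contributes at most
\[
Cs^N(\lambda s^3)^{-\gamma}\|a\|_{C^{L_0}}=C\lambda^{-\gamma}s^{N-3\gamma}\|a\|_{C^{L_0}}.
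\]
By \eqref{room} the sum over dyadic $s\lesssim\epsilon$ converges, which proves \eqref{stable}. \qed

\end{document}
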